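# Parameter-free bounds on radiative vector meson decays in the NJL model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the decays $V\to P\gamma$ in the three-flavour Nambu–Jona-Lasinio model at leading order in $1/N_c$. We include pseudoscalar–axial-vector mixing, the QCD form of the anomaly and the full momentum dependence of the quark loops. We obtain inequalities that hold for all parameter sets in which the vector meson is a bound state. The ratio of the $\omega\pi\gamma$ and $\rho\pi\pi$ couplings is confined to a window that contains the measured value, and the same is true of the ratio of the two $K^*\to K\gamma$ widths. The absolute rates obey upper bounds that lie below the data. In particular, $\Gamma(\omega\to\pi^0\gamma)$ cannot exceed two thirds of its measured value, or 78% of it with a proper-time cutoff above the quark threshold.

## I. Introduction

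Radiative transitions between vector and pseudoscalar mesons probe the chiral anomaly and flavour symmetry breaking at the same time. They can be described by meson Lagrangians with fitted couplings, as in the recent analysis of Ref. [1]. They can also be calculated in quark models, among which that of Nambu and Jona-Lasinio (NJL) [2] is widely used.

Epele, Fanchiotti, Gómez Dumm and Grunfeld [3] calculated these decays in the NJL model at lowest order in derivatives, leaving pseudoscalar–axial-vector ($P$–$A$) mixing out of the anomalous vertices. They found an acceptable pattern, although it required $F_s/F_\pi=1.75$–$2$ instead of the expected $1.4$. Other NJL calculations can be found in Refs. [4,5].

Bijnens and Prades [6] showed that the model reproduces the QCD anomaly only after a local counterterm is added (see also Ref. [7]), and they resummed its two- and three-point functions [8]. The related surface terms were reconsidered in Ref. [9]. The quark triangle with unequal masses and no mixing was studied in Refs. [10,11]. The numerical predictions in these works refer to particular parameter choices, so they do not say what the model can or cannot reproduce.

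In this work we address that question by proving inequalities over the parameter space, to all orders in derivatives. With $m_V$, $m_P$ and $F_P$ at their physical values, we find:

1. $g_{\omega\pi\gamma}\le\sqrt{32/27}\;N_cm_\omega/(16\pi^2F_\pi^2)$, with a similar bound for $K^{*0}\to K^0\gamma$.
2. For massless pions, $g_{\omega\pi\gamma}=\tau\,N_c\,g_{\rho\pi\pi}/(8\pi^2F_\pi)$ with $4/5<\tau<1$.
3. The ratio of the light and strange quark transition moments in $K^*\to K\gamma$ lies strictly between $1$ and $m_s/m_u$.

The counterterm, the two-point functions and the basic triangles are taken from the literature. To our knowledge the inequalities are new.

In Sect. II we define the model. Sect. III deals with the meson poles and decay constants, and Sect. IV contains the radiative amplitudes and the proofs. The comparison with experiment is made in Sect. V, and Sect. VI gives our conclusions. Two auxiliary inequalities are proved in the Appendix.

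## II. NJL Lagrangian, bosonization and the anomaly

We consider the $U(3)\times U(3)$ model of Ref. [3], with spin-1 coupling $G_2>0$. Its bosonized form is

$$
\mathcal L=\bar q\,(i\gamma^\mu\partial_\mu+\gamma^\mu V_\mu+\gamma^\mu\gamma_5A_\mu-\mathcal M)\,q+\kappa\,{\rm tr}\,(W^2+W_5^2)+\mathcal L_0,\qquad \kappa=\frac1{4G_2}. \tag{1}
$$

Here $V=v+W$ and $A=a+W_5$, where $v,a$ are external fields and $W,W_5$ are composite fields, all expanded in $\lambda^a/2$. The matrix $\mathcal M$ contains the spin-0 fields, and $\mathcal L_0$ is their derivative-free auxiliary term. The constituent masses are $m_u=m_d\le m_s$. At leading order in $1/N_c$, amplitudes are tree graphs of the action obtained by integrating out the quarks.

The anomaly of this action must depend on the external fields only [6]. We need the resulting counterterm at cubic order. Let $X_\pm$ denote the chiral combinations, such as $V_\pm=V\pm A$. In form notation, let $\langle\cdots\rangle$ be $N_c/24\pi^2$ times the integral of the symmetrized trace.

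Under $\delta v_\pm=d\lambda_\pm$, the left–right symmetric determinant $\Gamma_{LR}$ changes at lowest order by

$$\langle\lambda_+dV_+dV_+\rangle-\langle\lambda_-dV_-dV_-\rangle .$$

The determinant with conserved vector currents [12] is $\Gamma_V=\Gamma_{LR}+4\langle VA\,dV\rangle$. Under $\delta A=d\psi$ it changes by $\langle\psi\,(6\,dVdV+2\,dAdA)\rangle$. The composite fields drop out of the variation of

$$
\Gamma=\Gamma_{LR}+\langle v_+W_+(2dv_++dW_+)\rangle-\langle v_-W_-(2dv_-+dW_-)\rangle+4\langle va\,dv\rangle .
$$

Setting $a=0$ and integrating by parts, we get

$$
\Gamma=\Gamma_V-6\langle WW_5\,dv\rangle-4\langle WW_5\,dW\rangle . \tag{2}
$$

The nonabelian completion is given in Refs. [6,7].

This choice is unique among single-trace polynomials of dimension four. Indeed, two admissible counterterms differ by a chirally invariant term containing an $\epsilon$ tensor, which leaves no room for spin-0 fields. Up to total derivatives the only such terms are ${\rm tr}(F_\pm W_\pm W_\pm)$, with $F_\pm$ the external field strengths, and these are odd under $CP$.

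## III. Effective meson couplings

### A. Self-energies and meson poles

For a channel with quark masses $m_1\le m_2$ we define $\Sigma=m_1+m_2$, $\Delta=m_2-m_1$, $c=N_c/16\pi^2$ and

$$
M(z)=m_1(1-z)+m_2z,\qquad D(z,s)=m_1^2(1-z)+m_2^2z-z(1-z)s .
$$

The transverse vector and longitudinal axial loops are

$$
\Pi(s)=2c\int_0^1\!dz\,\big[2z(1-z)s-\Delta\,(m_2z-m_1(1-z))\big]J,\qquad
\Phi(s)=2c\,\Sigma\int_0^1\!dz\,M J . \tag{3}
$$

Unless stated otherwise, $J=\ln(\Lambda^2/D)$. In this logarithmic scheme the cutoff enters only through an additive constant, as in Ref. [3], and the convergent integrals are kept in full. For equal masses we also consider the proper-time form $J=\Gamma(0,D/\Lambda^2)$.

Throughout we assume $0\le m_P<m_V<\Sigma$ and $\Phi(m_P^2)>0$. The vector meson mass and its coupling to quarks follow from

$$
\Pi(m_V^2)=\kappa,\qquad g_V^{-2}=\Pi'(m_V^2). \tag{4}
$$

### B. Weak and strong decay constants

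Let $\theta$ be the chiral angle of $\mathcal M$, and write the longitudinal part of $W_5$ as $\partial\psi$. By the Ward identities [8], the quadratic Lagrangian for one flavour component is

$$
\tfrac12\Phi(s)\,(\partial\theta-\partial\psi-a)^2+\tfrac12\kappa\,(\partial\psi)^2-\tfrac12C\,\theta^2 ,
$$

where the constant $C$ is proportional to the current masses.

Eliminating $\psi$ leaves the inverse propagator $sF^2(s)-C$ and the coupling $-F^2(s)\,a\cdot\partial\theta$, with $F^{-2}=\kappa^{-1}+\Phi^{-1}$. The decay constant therefore satisfies $F_P^2=F^4/(sF^2)'$ at the pole. In terms of the normalized meson field $P$, and with $\Phi$ and $\Phi'$ evaluated at $m_P^2$, we have

$$
\frac1{F_P^2}=\frac1\kappa+\frac1\Phi+\frac{m_P^2\Phi'}{\Phi^2},\qquad
\psi=\frac{F_P}{\kappa}P,\qquad \chi\equiv\theta-\psi=\frac{F_P}{\Phi}P . \tag{5}
$$

Thus an on-shell pseudoscalar is a local axial rotation by $\psi$, combined with a plain $\gamma_5$ coupling of angle $\chi$.

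This gives the $\rho\pi\pi$ vertex directly. On-shell amplitudes are unchanged if we write the fields as the axial rotation of a configuration $(\tilde V,\chi)$, so that

$$
W=\tilde V+\tfrac i2[\psi,\partial\psi]+\dots,\qquad W_5=\partial\psi+i[\psi,\tilde V]+\dots
$$

The normal-parity determinant is invariant under the rotation. It gives $-2iU\,{\rm tr}\,\tilde V^\mu[\chi,\partial_\mu\chi]$, where $U$ is the plain quark triangle. The $\kappa$ term of Eq. (1) adds $-i\kappa\,{\rm tr}\,\tilde V^\mu[\psi,\partial_\mu\psi]$.

For equal masses $m$ and massless pions the triangle is [13]

$$
U=\Phi(0)+2cm^2s\int_{z_1+z_2<1}\frac{(z_1+z_2)\,dz_1dz_2}{m^2-z_1z_2s}=\Phi(s),
$$

with $z_1,z_2>0$. Hence

$$
g_{\rho\pi\pi}=g_VF_\pi^2\left[\frac{\Phi(m_V^2)}{\Phi(0)^2}+\frac1{2\kappa}\right]. \tag{6}
$$

## IV. Anomalous radiative decays of vector mesons

### A. Decay amplitudes

We write $\Gamma(V\to P\gamma)=\frac13\alpha_{\rm em}\,g_{VP\gamma}^2|\mathbf p_\gamma|^3$. Let $\mu_i$ be the transition moment for emission from the quark of mass $m_i$, and let $\mu=(\mu_1+\mu_2)/2$. In the respective channels,

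$$
g_{\omega\pi\gamma}=3g_{\rho\pi\gamma}=\mu,\qquad g_{K^{*0}K^0\gamma}=-\tfrac23\mu,\qquad g_{K^{*+}K^+\gamma}=\tfrac13(2\mu_1-\mu_2),\qquad g_{\phi\eta_s\gamma}=-\tfrac23\mu .
$$

A real photon does not excite $W$, because $\Pi(0)=0$ for equal masses. The vertex then has three pieces.

The first is the convergent triangle with the coupling $\chi$ [10,11]. It has the form $12\langle\chi\,dW\,dv\rangle$, with the quark charges weighted by

$$
T_1=\Sigma\int_0^1\!dz\,(1-z)\,M\,\overline{D^{-1}},\qquad T_2=\Sigma\int_0^1\!dz\,z\,M\,\overline{D^{-1}} . \tag{7}
$$

The bar denotes the uniform average over $m_P^2\le s\le m_V^2$. At zero momenta, $2T_1-T_2$ and $T_1+T_2$ reduce to the functions $f$ and $g$ of Ref. [3].

The second piece is the anomaly of $\Gamma_V$ under the rotation $\psi$, which is $12\langle\psi\,dW\,dv\rangle$. The third is the counterterm in Eq. (2), which is $-6\langle\psi\,dW\,dv\rangle$. Using Eq. (5), we obtain

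$$
\mu_i=\frac{N_c}{8\pi^2}\,g_VF_P\left[\frac{T_i}{\Phi}+\frac1{2\kappa}\right]. \tag{8}
$$

Notice that mixing contributes the same constant $1/2\kappa$ to Eqs. (6) and (8).

Without the counterterm this constant would be $1/\kappa$ in Eq. (8). Mixing would then drop out at zero momenta when $T_i=1$, that is, for equal masses. Even in that scheme it does not drop out of $K^*\to K\gamma$, contrary to what is assumed in Ref. [3].

We now introduce the dimensionless observables

$$
R=\frac{16\pi^2F_P^2\,\mu}{N_c\,m_V},\qquad k=\frac{24\pi^2F_P^2}{N_c\,m_V^2},\qquad t=\frac{m_P^2}{m_V^2},
$$

and the model quantities

$$
\alpha=\frac{F_P^2}{\kappa},\quad \beta=\frac{F_P^2}{\Phi},\quad n=\frac{m_P^2\Phi'}{F_P^2},\quad b=\frac{(s\Pi'-\Pi)_{s=m_V^2}}{F_P^2},\quad T=\frac{T_1+T_2}2 .
$$

Equations (4), (5) and (8) become

$$
R^2=\frac{(\alpha+2T\beta)^2}{1/\alpha+b},\qquad \alpha+\beta+n\beta^2=1 . \tag{9}
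$$

The loops are expressed through four functions of $x=m_V^2/\Sigma^2=\sin^2\vartheta$. With $c_j=(2j)!!/(2j+1)!!$ and sums over $j\ge1$, they are

$$
\begin{aligned}
\varepsilon&=\sum\frac{c_jx^j}{j+1}=\frac{\vartheta^2}{x}-1, &
\ell&=\sum\frac{c_jx^j}{j}=2-2\vartheta\cot\vartheta,\\
H&=\frac32\sum c_{j+1}x^j=\frac3{2x}\Big(\frac{2\vartheta}{\sin2\vartheta}-1\Big)-1,\quad &
h&=\frac32\sum\frac{c_{j+1}x^j}{j}=\Big(1+\frac1{2x}\Big)\ell-\frac13 .
\end{aligned} \tag{10}
$$

In the Appendix we show that, for $0<x<1$,

$$
H\ge\tfrac95\,\varepsilon+\tfrac{21}5\,\varepsilon^2,\qquad H\ge\tfrac{20}3\,\varepsilon^2 . \tag{11}
$$

### B. Upper bound on the couplings

A large triangle $T$ is always accompanied by a large $b$, which reduces the residue of the vector meson. We now make this compensation quantitative.

For equal masses, expanding $1/D$ in powers of $s$ gives

$$
T=1+\sum_{j\ge1}\frac{c_jx^j}{j+1}\,(1+t+\dots+t^j),\qquad b=\frac Hk,\qquad n\ge\frac tk .
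$$

In the proper-time scheme the positive integrands of $b$ and $n$ acquire the factor $e^{-D/\Lambda^2}\ge e^{-m^2/\Lambda^2}$.

For unequal masses we use dispersion relations in the logarithmic scheme. Let $\mathcal T(s)=\frac12\Sigma\int dz\,M/D$, so that $T=\overline{\mathcal T}$. Put $\delta=\Delta^2/\Sigma^2$ and $w=\Sigma^2/\sigma$. At $s=\sigma>\Sigma^2$ the discontinuities are

$$
\begin{aligned}
{\rm Im}\,\Pi&=\tfrac{\pi}{3}\,c\,\sigma\,(2+w)(1-w)^{1/2}(1-\delta w)^{3/2},\\
{\rm Im}\,\Phi&=\pi c\,\Sigma^2(1-w)^{1/2}(1-\delta w)^{3/2},\\
{\rm Im}\,\mathcal T&=\tfrac\pi2\,w\,(1-w)^{-1/2}(1-\delta w)^{1/2}.
\end{aligned}
$$

They enter with positive kernels:

$$
s\Pi'-\Pi=-\Pi(0)+\frac{s^2}\pi\!\int\!\frac{{\rm Im}\,\Pi\;d\sigma}{\sigma(\sigma-s)^2},\qquad
\Phi'=\frac1\pi\!\int\!\frac{{\rm Im}\,\Phi\;d\sigma}{(\sigma-s)^2},\qquad
\mathcal T=\frac1\pi\!\int\!\frac{{\rm Im}\,\mathcal T\,d\sigma}{\sigma-s}.
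$$

For unequal masses we assume $\Pi(0)\le0$. This means that the mass splitting raises the $K^*$ mass, as it does in Ref. [3]. Comparing with equal masses at the same $\Sigma$, we find in all cases

$$
T\le1+\hat\varepsilon,\qquad \hat\varepsilon\equiv\frac{\varepsilon}{1-t},\qquad b\ge\frac H{\tilde k},\qquad n\ge\frac t{\tilde k}. \tag{12}
$$

Here $\tilde k=k\,(1-\delta)^{-3/2}$ in the logarithmic scheme, and $\tilde k=k\,e^{m^2/\Lambda^2}$ in the proper-time scheme.

Suppose first that $\tilde k\le\frac65(1-t)^2$. Equations (11) and (12) then give $b\ge\frac32\hat\varepsilon+\frac72\hat\varepsilon^2$. With $y=1-\alpha\ge\beta$, we also have $\alpha+2T\beta\le1+y+2y\hat\varepsilon$. Now

$$
\begin{aligned}
&\frac1{1-y}+\frac32\hat\varepsilon+\frac72\hat\varepsilon^2-\frac{27}{32}(1+y+2y\hat\varepsilon)^2\\
&\qquad=\frac{(3y-1)^2(3y+5)}{32(1-y)}-\frac38(3y-1)(3y+4)\,\hat\varepsilon+\frac{28-27y^2}8\,\hat\varepsilon^2 .
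\end{aligned}
$$

For $y\le1/3$ all three terms are nonnegative. For $1/3<y<1$ the discriminant in $\hat\varepsilon$ is $-(3y-1)^3/[16(1-y)]<0$. The expression is therefore nonnegative, and Eq. (9) yields

$$
\boxed{\;R^2\le\frac{32}{27}\qquad\text{if}\quad \tilde k\le\tfrac65(1-t)^2 .\;} \tag{13}
$$

For arbitrary $\tilde k$ and $t$, the Cauchy–Schwarz inequality gives

$$
(\alpha+2\beta+2\beta\hat\varepsilon)^2\le\Big(\frac1\alpha+b\Big)\Big[\alpha(\alpha+2\beta)^2+\frac{4\beta^2\hat\varepsilon^2}{b}\Big].
$$

With the second inequality in Eq. (11), we obtain

$$
\boxed{\;R^2\le\max\big[\alpha(\alpha+2\beta)^2+\gamma\beta^2\big],\qquad \gamma=\frac{3\tilde k}{5(1-t)^2},\;} \tag{14}
$$

where the maximum is over $\alpha,\beta\ge0$ with $\alpha\le1-\beta-(t/\tilde k)\beta^2$. Both bounds remain valid if a cutoff damps the momentum dependence of the triangle, since this only lowers $T$.

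At lowest order in derivatives and for equal masses, one has $T=1$ and $b=n=0$. Then

$$
R^2=(1-\beta)(1+\beta)^2,\qquad \beta=\frac{m_V^2}{m_V^2+6m^2},\qquad\text{so that}\quad 1\le R^2\le\frac{32}{27}\quad\text{for } m_V\le3m . \tag{15}
$$

The upper value is reached at $\beta=1/3$. Thus Eq. (13) states that the resummed amplitude never exceeds the largest lowest-order one. Equation (15) also covers parameter sets above threshold, such as that of Ref. [3].

### C. Relation to the decay $\rho\to\pi\pi$

Let us take massless pions and the logarithmic scheme, with $L=\ln(\Lambda^2/m_u^2)>0$. Then $\Phi(m_V^2)=4cm_u^2(L+\ell)$ and $\kappa=\frac23c\,m_V^2(L+h)$. The residue $g_V$ cancels between Eqs. (6) and (8), leaving

$$
\tau\equiv\frac{8\pi^2F_\pi\,g_{\omega\pi\gamma}}{N_c\,g_{\rho\pi\pi}}=\frac{1+\beta+2\beta\varepsilon}{1+\beta+2\beta\ell/L},\qquad \beta=\frac{2kx}{3L}. \tag{16}
$$

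The condition $\alpha+\beta=1$ determines $L$:

$$
\frac1k=\frac1{L+h}+\frac{2x}{3L}. \tag{17}
$$

At lowest order in derivatives $\tau=1$, for any strength of the mixing. This is the relation used in Ref. [3], and it also holds in holographic models [14]. We now bound the correction for $11/10\le k\le9/8$, a range that contains the physical value $k=1.117$.

The right side of Eq. (17) decreases with $L$. Hence $L>1$ follows from $(1+h)(\frac{10}{11}-\frac23x)<1$. The function $h$ is convex, with $h(0)=0$, $h(\frac34)<1$ and $h(1)=\frac83$.

- On $[0,\frac34]$ we have $h\le\frac43x$, and the product is at most $961/968$.
- On $[\frac34,1]$ we have $h\le1+\frac{20}3(x-\frac34)$, and the product is at most $4489/4840$.

Similarly, $L<4/3$ follows from $(\frac43+h)(\frac89-\frac x2)>1$. Since $h\ge\frac45x+\frac13x^2+\frac15x^3$, this product is at least

$$
\tfrac{32}{27}+\tfrac2{45}x-\tfrac{14}{135}x^2+\tfrac1{90}x^3-\tfrac1{10}x^4\;\ge\;\tfrac{32}{27}-\tfrac8{135}-\tfrac8{90}>1 .
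$$

The ratio $\varepsilon/\ell$ increases with $x$, because the ratio $j/(j+1)$ of the Taylor coefficients increases with $j$. At $x=1$ it equals $\pi^2/8-1/2<3/4$. Therefore $\varepsilon<\ell/L$, which gives $\tau<1$.

The inequality $\tau>4/5$ is equivalent to $1+1/\beta>8\ell/L-10\varepsilon$. Its left side exceeds $7/3$, since $\beta<3/4$. Its right side is smaller than

$$
\begin{aligned}
8\ell-10\varepsilon&=\sum_{j\ge1}\frac{(8-2j)\,c_jx^j}{j(j+1)}\\
&\le2x+0.356x^2+0.077x^3-0.024x^5-0.032x^6-0.034x^7-0.033x^8 .
\end{aligned}
$$

This polynomial increases on $[0,1]$ and reaches $2.31<7/3$. We conclude that

$$
\boxed{\;\tfrac45<\tau<1\qquad\text{for all } 0<x<1 .\;} \tag{18}
$$

The upper limit is approached as $x\to0$.

### D. Charged and neutral $K^*$ decays

Take $m_1=m_u<m_2=m_s$ and a fixed $s$ with $0\le s<\Sigma^2$. The difference $T_1-T_2$ involves $\int dz\,(1-2z)M/D$. We pair the points $z_\mp=\frac12\mp d$, for which

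$$
M(z_-)D(z_+)-M(z_+)D(z_-)=2\Delta\,d\,\big[m_1m_2+(\tfrac14-d^2)s\big]>0 .
$$

Hence $T_1>T_2$.

Next, $m_2T_2-m_1T_1$ involves $\int dz\,[m_2z-m_1(1-z)]M/D$. We substitute $r=m_2z/[m_1(1-z)]$ and map $r>1$ onto $r<1$ by $r\to1/r$. The integral becomes

$$
m_1m_2\int_0^1\frac{(1-r^2)\,dr}{(1-r)^2+r(\Sigma^2-s)/(m_1m_2)}\left[\frac1{(m_1+m_2r)^2}-\frac1{(m_2+m_1r)^2}\right]>0 .
$$

Both inequalities survive the average over $s$. They also survive the addition of the common positive constant in Eq. (8). With $\lambda=m_s/m_u$, we obtain

$$
\boxed{\;1<\frac{\mu_1}{\mu_2}<\lambda,\qquad\text{that is,}\qquad \frac{\lambda+1}{2\lambda-1}<\left|\frac{g_{K^{*0}K^0\gamma}}{g_{K^{*+}K^+\gamma}}\right|<2 .\;} \tag{19}
$$

This result does not depend on the regulator of the two-point functions, and it holds with or without the counterterm.

The limit $\mu_1/\mu_2=\lambda$ is the nonrelativistic quark model value. It is approached when both mesons tend to threshold, since $M/D$ then concentrates at $z=m_1/\Sigma$.

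## V. Numerical analysis

We use $F_\pi=92.2$ MeV, $F_K=110.1$ MeV and the masses and widths of Ref. [15]. All numbers below are direct evaluations of the preceding formulas.

For $\omega\to\pi^0\gamma$ one has $(k,t)=(1.096,\,0.030)$, and for $\rho^+\to\pi^+\gamma$ one has $(1.117,\,0.032)$. Both satisfy the condition in Eq. (13). In the proper-time scheme with $\Lambda\ge2m_u$ we have $\tilde k<1.44$ and $\gamma<0.93$. Equation (14) then gives

$$R^2\le\max_\beta\,(1+\beta-0.07\beta^2-\beta^3)<1.37 .$$

For $K^{*0}\to K^0\gamma$ one has $(k,t)=(1.194,\,0.309)$. If $m_s\le2m_u$, then $\tilde k<1.43$, $\gamma<1.81$ and $t/\tilde k>0.2$. Since $\beta^2\ge1.2\beta-0.36$, we get $\alpha\le1.072-1.24\beta$, and therefore

$$R^2\le\max_\beta\,(1.232+0.322\beta+0.409\beta^2-0.716\beta^3)<1.42 .$$

The corresponding widths are shown in Table I.

**Table I.** Upper bounds on the widths. The values in parentheses refer to the proper-time scheme.

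| Process | $R_{\rm exp}$ | $\Gamma_{\max}$ (keV) | $\Gamma_{\rm exp}$ (keV) |
|---|---|---|---|
| $\omega\to\pi^0\gamma$ | $1.33\pm0.02$ | 483 (558) | $723\pm24$ |
| $\rho^+\to\pi^+\gamma$ | $1.25\pm0.07$ | 51 (59) | $67\pm7$ |
| $K^{*0}\to K^0\gamma$ | $1.36\pm0.06$ | 90 | $116\pm10$ |

No admissible choice of parameters reaches the measured $\omega$ width. If the constant $1/2\kappa$ in Eq. (8) is replaced by $\nu/\kappa$ with $\nu>1/2$, then $R$ grows by at most $2\nu-1$. In the logarithmic scheme the data thus require $\nu\ge0.62\pm0.01$.

Calculations based on exact vector meson dominance [3,9] have $\nu=1$. By Sect. II, such a value either violates the chiral Ward identities or amounts to an additional interaction.

Table II shows that the bounds are not far from the actual values. The coupling is nearly independent of the quark mass over a wide range. The reason is that $R^2=1+(\frac23-\frac4{5k})x+O(x^2)$, and the linear term almost vanishes at the physical $k$.

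**Table II.** Values from Eqs. (9), (16) and (17) for massless pions and $k=1.12$.

| $x$ | $m_u$ (MeV) | $L$ | $R$ | $\tau$ |
|---|---|---|---|---|
| 1/4 | 775 | 1.119 | 1.003 | 0.981 |
| 1/2 | 548 | 1.140 | 1.016 | 0.941 |
| 3/4 | 447 | 1.168 | 1.019 | 0.903 |
| 9/10 | 408 | 1.165 | 0.975 | 0.887 |
| $\to1$ | 388 | 1.067 | 0 | 0.868 |

The ratios of couplings agree with experiment. With $g_{\rho\pi\pi}=5.96$, the data give $\tau=0.95\pm0.02$ from the $\omega$ and $\tau=0.88\pm0.05$ from the $\rho^+$. Both values lie inside the window (18). The model therefore underestimates the radiative and strong couplings by a nearly common factor. Indeed, Eqs. (13) and (18) imply $g_{\rho\pi\pi}=Rm_\rho/(2\tau F_\pi)<5.73$.

The $K^*$ widths, with $\Gamma(K^{*+}\to K^+\gamma)=50\pm5$ keV, give $\mu_1/\mu_2=1.24\pm0.07$. This satisfies Eq. (19) for the usual $\lambda\simeq1.5$.

Reference [1] identifies $\mu_2/\mu_1$ with $m_u/m_s$. It finds $0.83\pm0.05$ from the $K^*$ decays and $0.64\pm0.02$ from the other channels, a tension of about $4\sigma$. In the NJL model the first number is only an upper limit on $m_u/m_s$, so a difference of this sign is no contradiction.

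Finally, we consider the $\phi$ decays at lowest order in derivatives, with one $\eta$–$\eta'$ mixing angle as in Ref. [3]. The angle drops out of $g_{\phi\eta_s\gamma}^2=g_{\phi\eta\gamma}^2+g_{\phi\eta'\gamma}^2$, and the data give $\mu_\phi/\mu_\omega=0.64$. By the definition of $R$,

$$
\frac{\mu_\phi}{\mu_\omega}=\frac{m_\phi}{m_\omega}\,\frac{F_\pi^2}{F_s^2}\,\frac{R_\phi}{R_\omega}.
$$

Equation (15) confines the last factor to the interval $0.918$–$1.089$. The central values of the data then require

$$1.37\le F_s/F_\pi\le1.49 .$$

The corresponding expression in Ref. [3] is linear in $F_\pi/F_s$, which explains why a ratio near 2 was needed there. As in that work, we treat $F_s$ as an input. We do not claim that a single cutoff generates this value.

## VI. Conclusions

We have studied $V\to P\gamma$ decays in the NJL model with the QCD anomaly, $P$–$A$ mixing and unexpanded quark loops. The mixing adds the same constant to the radiative and strong amplitudes. The growth of the triangle near threshold is offset by the decrease of the vector meson residue. These two facts lead to the bounds (13), (14), (18) and (19).

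The model describes the ratio of radiative to strong couplings and the sign of flavour breaking in $K^*$ decays without any tuning. At lowest order in derivatives the $\phi$ decays are compatible with the expected $F_s/F_\pi\simeq1.4$.

Our result for the absolute rates is negative: with physical masses and decay constants, the model cannot reach them. The resummed bounds assume a vector meson below the quark threshold and the regulators specified above, and they do not cover the $\eta$ and $\eta'$. Agreement with the measured $\omega$ width requires something outside these assumptions, such as $1/N_c$ corrections or a further interaction.

## Appendix

We prove Eq. (11). Write $H=\sum e_jx^j$ with $e_j=\frac32c_{j+1}$, and let $Z_j=\sum_{i=1}^ji^{-2}$. We use the known series [16]

$$
\arcsin^4\sqrt x=3\sum_{j\ge1}\frac{Z_j\,c_j}{j+1}\,x^{j+1}.
$$

It gives $\varepsilon=\sum p_je_jx^j$ and $\varepsilon^2=\sum q_je_jx^j$, with

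$$
p_j=\frac{2j+3}{3(j+1)^2},\qquad q_j=\frac{2Z_{j+1}}{j+2}-2p_j .
$$

The first coefficients are:

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $e_j$ | .80000 | .68571 | .60952 | .55411 | .51149 | .47739 | .44931 | .42566 |
| $p_j$ | .41667 | .25926 | .18750 | .14667 | .12037 | .10204 | .08854 | .07819 |
| $q_j$ | 0 | .16204 | .19444 | .19454 | .18537 | .17387 | .16234 | .15157 |

Since $Z_j<1.645$ and $p_j>2/[3(j+2)]$, we have

$$
\tfrac95p_j+\tfrac{21}5q_j<\frac{9.42}{j+2},\qquad q_j<\frac{1.96}{j+2}.
$$

The coefficients of $H-\frac95\varepsilon-\frac{21}5\varepsilon^2$ are therefore positive for $j\ge8$. The table shows that they are also positive for $j=5,6,7$, and it gives

$$
\frac{H-\frac95\varepsilon-\frac{21}5\varepsilon^2}{x}\ge0.2-0.101x-0.094x^2-0.045x^3+0.041x^5+0.071x^6 .
$$

For $x\le0.85$ the first four terms sum to more than $0.018$. For $x\ge0.85$ they sum to at least $-0.04$, while the last two exceed $0.044$. This proves the first inequality.

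The coefficients of $H-\frac{20}3\varepsilon^2$ are positive for $j\ge12$, by the bound on $q_j$. They are also positive for $j=9,10,11$, where $q_j=0.142$, $0.133$ and $0.125$. The negative coefficients, $j=2,\dots,8$, have moduli that sum to less than $0.64$. This is smaller than the first coefficient, $0.8$, which proves the second inequality.

## References

1. R. Escribano and E. Royo, arXiv:2610.25216.
2. Y. Nambu and G. Jona-Lasinio, Phys. Rev. **122**, 345 (1961).
3. L. Epele, H. Fanchiotti, D. Gómez Dumm and A. G. Grunfeld, Eur. Phys. J. C **20**, 531 (2001), hep-ph/0103016.
4. V. Bernard, A. H. Blin, B. Hiller, U.-G. Meißner and M. C. Ruivo, Phys. Lett. B **305**, 163 (1993).
5. J. Prades, Z. Phys. C **63**, 491 (1994), hep-ph/9302246.
6. J. Bijnens and J. Prades, Phys. Lett. B **320**, 130 (1994).
7. E. Ruiz Arriola and L. L. Salcedo, nucl-th/9501026; M. Wakamatsu, hep-ph/9606248.
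8. J. Bijnens and J. Prades, Z. Phys. C **64**, 475 (1994), hep-ph/9403233.
9. A. A. Osipov, M. M. Khalifa and B. Hiller, arXiv:2001.00901.
10. A. Bramon and M. D. Scadron, Phys. Rev. D **40**, 3779 (1989).
11. N. R. Jones and D. Liu, hep-ph/9604449.
12. W. A. Bardeen, Phys. Rev. **184**, 1848 (1969).
13. R. Tarrach, Z. Phys. C **2**, 221 (1979).
14. T. Sakai and S. Sugimoto, hep-th/0507073; P. Colangelo, J. J. Sanz-Cillero and F. Zuo, arXiv:1207.5744.
15. S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).
16. J. M. Borwein and M. Chamberland, Int. J. Math. Math. Sci. **2007**, 19381 (2007).
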